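\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Dio}[1]{D_{#1\text{\rm-in},#1\text{\rm-out}}}
\DeclareMathOperator{\sgn}{sgn}

\title{Finding Hamilton cycles in sparse random digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe a deterministic algorithm which asymptotically almost surely finds a Hamilton cycle in the random $2$-in, $2$-out digraph in time $n(\log n)^{O(1)}$. This answers a question of Frieze, who asked for a polynomial time algorithm. The proof of Cooper and Frieze that such a cycle exists gives running time $n^{O(\log n)}$.

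The same algorithm works in random $d$-regular digraphs for every fixed $d\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

Hamilton cycles in binomial random digraphs can be found efficiently as soon as they are likely to exist. Angluin and Valiant~\cite{AV} gave a fast randomised algorithm for arc probability $C\log n/n$, and Frieze~\cite{F88} gave an $O(n^{1.5})$ time algorithm which works at the threshold. The logarithmic average degree in these results is needed to exclude vertices of in-degree or out-degree zero.

Two classical models exclude such vertices while keeping the average degree bounded. In the \emph{random $k$-in, $k$-out digraph} $\Dio{k}$ on $[n]$, every vertex chooses $k$ other vertices as in-neighbours and $k$ other vertices as out-neighbours, these $2n$ sets being uniform and independent. The \emph{random $d$-regular digraph} $D_{n,d}$ is uniform among the loopless digraphs on $[n]$ with all in-degrees and out-degrees equal to $d$. Cooper and Frieze proved that $\Dio{k}$ is asymptotically almost surely (a.a.s.) hamiltonian, first for $k\ge3$~\cite{CF94} and then for $k=2$~\cite{CF00}. Cooper, Frieze and Molloy~\cite{CFM} did the same for $D_{n,d}$ with $d\ge3$. The statements fail for $k=1$ and for $d=2$.

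These proofs have three phases. One covers the vertices by $O(\log n)$ disjoint cycles, then eliminates the short cycles, and finally shows by a second moment argument that the remaining cycles can be cut into paths and reassembled into one cycle. This scheme is still in use, for instance in recent work on random digraphs with a given minimum degree~\cite{CF26}. Its last phase does not say how to find the reassembly. For $\Dio{k}$ the proofs yield an algorithm with running time $n^{O(\log n)}$, and in the section on digraphs of his bibliography~\cite{Fbib} Frieze asks whether polynomial time is possible. For undirected random regular graphs, a polynomial time algorithm was obtained by Frieze, Jerrum, Molloy, Robinson and Wormald~\cite{FJMRW}, who sample $2$-factors until they meet a Hamilton cycle. Their analysis rests on precise counting results which are special to regular models.

We answer Frieze's question with an algorithm that is deterministic and whose running time is optimal up to a polylogarithmic factor.

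\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, for all fixed $k\ge2$ and $d\ge3$, a.a.s.\ finds a Hamilton cycle in $\Dio{k}$ and in $D_{n,d}$ in time $O(n\log^{60}n)$.
\end{theorem}

The input is just the list of arcs, so in $\Dio{k}$ the algorithm is not told which end of an arc chose it. Time is measured on a random access machine with words of $O(\log n)$ bits. We have not tried to optimise the exponent $60$.

\smallskip
\paragraph{\bf Organisation.}
Section~\ref{sec:main} contains an outline of the algorithm, the statements of our lemmas, and the deduction of Theorem~\ref{thm:main} from them. The lemmas are proved in Sections~\ref{sec:exp}, \ref{sec:parity} and~\ref{sec:patch}. Section~\ref{sec:conc} discusses other models and an open problem.

\section{Lemmas and proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Notation}
Logarithms are natural, $n$ is sufficiently large, and
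\[
\gamma:=1/\log^2n,\qquad \lambda:=\lceil\log^3n\rceil,\qquad r:=4\lambda .
\]
Digraphs have vertex set $[n]$. They may have loops and pairs of opposite arcs, and parallel arcs are identified. Paths, walks and cycles are directed. We write $N^+(S)$ for the set of heads of arcs with tail in $S$, and $N^-(S)$ for the set of tails of arcs with head in $S$. These sets may meet $S$. A digraph is an \emph{expander} if
\[
|N^+(S)|,\,|N^-(S)|\ge(1+\gamma)|S|\qquad\text{whenever }\lambda\le|S|\le 3n/4 .
\]
Two distinct vertices are \emph{twins} if they have the same in-neighbourhood.

Permutations are composed from right to left. Fixed points count as cycles, and a permutation is \emph{cyclic} if it has exactly one cycle. A \emph{$1$-factor} of a digraph $D$ is a permutation $f$ such that $(u,f(u))$ is an arc for all $u$. Thus Hamilton cycles are cyclic $1$-factors. For a permutation $\sigma$ of $[n]$, let $\sigma D$ be the digraph with an arc $(u,\sigma(v))$ for each arc $(u,v)$ of $D$. If $f$ is a $1$-factor of $D$, then $\sigma f$ is one of $\sigma D$. If $D$ is an expander, then so is $\sigma D$. Moreover $D$ and $\sigma D$ have equally many pairs of twins.

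A \emph{switch} in a digraph is a cycle of length at least two. We identify it with the permutation which maps each of its vertices to its successor and fixes all other vertices. Note that a switch of even length is an odd permutation. Switches are \emph{disjoint} if they have no common vertex.

If $\pi$ is a permutation and $U$ a subset of its ground set, the \emph{first return map} $\pi_U$ is the permutation of $U$ which sends $u$ to the first element of $\pi(u),\pi^2(u),\dots$ lying in $U$.

\begin{fact}\label{fact:return}
If $U$ meets every cycle of $\pi$, and the permutation $\beta$ fixes every point outside $U$, then $\pi\beta$ has as many cycles as the permutation $\pi_U\beta$ of $U$.
\end{fact}

Indeed, $\pi\beta$ agrees with $\pi$ outside $U$. Hence $U$ meets all its cycles, and $(\pi\beta)_U=\pi_U\beta$.

\subsection{Outline of the proof}
Suppose that $\pi$ is a $1$-factor of the input $D$, and let $A=\pi^{-1}D$. Every product $\beta$ of disjoint switches of $A$ gives another $1$-factor $\pi\beta$ of $D$. Once loops are allowed, the distribution of $D$ is invariant under $D\mapsto\sigma D$. This lets us treat $A$ as a fixed expander and $\pi$ as a uniformly random permutation. Symmetry of this kind has often been used; see, e.g., \cite{Karp,F88,FKS,CF26}.

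Karp's patching algorithm~\cite{Karp} merges the cycles of $\pi$ using switches of length two. In our models there are hardly any of these, but almost every vertex lies on a switch of polylogarithmic length. We apply one such switch at each cycle of $\pi$. As in the second phase of~\cite{CF94,CF00}, the purpose is to get a $1$-factor without short cycles.

Next we set aside a \emph{reservoir} of disjoint switches and group them into blocks of about $s$ vertices, where $s$ is polylogarithmic. The vertices of a block lie at random places on the current $1$-factor, so the block is likely to meet every cycle. We show that applying the block then produces a Hamilton cycle with probability of order $1/s$, provided that the sign of the permutation is right. It therefore suffices to try polylogarithmically many blocks, one at a time. The sign is corrected beforehand with one switch of even length.

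Collections of disjoint gadgets, each of which may be used or left alone, are familiar from the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} and the reservoir method of Allen, B\"ottcher, Kohayakawa and Person~\cite{ABKP}. The few random bits that we need are read off from the input, an idea which appears, for example, in work of Goldreich and Wigderson~\cite{GW}.

\subsection{Lemmas}
We work with the following versions of the two models. The digraph $\Dio{k}^*$ is defined like $\Dio{k}$, except that the vertices choose their $k$-sets from all of $[n]$. To generate $D^*_{n,d}$, give each vertex $d$ out-points and $d$ in-points, and let a uniformly random bijection from the out-points to the in-points determine the arcs.

\begin{lemma}[Model lemma]\label{lem:model}
Let $D$ be $\Dio{k}^*$ with $k\ge2$ fixed, or $D^*_{n,d}$ with $d\ge3$ fixed. Then $\sigma D$ has the same distribution as $D$ for every permutation $\sigma$. Moreover, a.a.s.\ $D$ has a $1$-factor, is an expander, and has at most $\log\log n$ pairs of twins.
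\end{lemma}

Expansion allows us to find a $1$-factor quickly, by an argument of Motwani~\cite{Mot}.

\begin{lemma}[Matching lemma]\label{lem:match}
If an expander with $m$ arcs has a $1$-factor, then one can be found deterministically in time $O(\lambda m)$.
\end{lemma}

Our supply of switches comes from the next lemma. Given a digraph $A$ and a set $F\subseteq[n]$, call a vertex $x$ \emph{$F$-good} if $x\notin F$ and, in $A-F$, at least $2n/3$ vertices can be reached from $x$ in at most $r$ steps and at least $2n/3$ vertices can reach $x$ in at most $r$ steps. A vertex which is not $F$-good does not become good when $F$ is enlarged.

\begin{lemma}[Switch lemma]\label{lem:switch}
Let $A$ be an expander with $m$ arcs and let $|F|\le\sqrt n$. Then all but at most $\lambda(|F|+2)$ vertices are $F$-good. In time $O(m)$ one can test whether a given vertex is $F$-good and, if it is, find a switch through it in $A-F$ of length at most $2r$.
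\end{lemma}

Lemma~\ref{lem:switch} gives no control over the parity of the length, so we treat parity separately.

\begin{lemma}[Parity lemma]\label{lem:parity}
Let $A$ be an expander with $m$ arcs and let $|R|\le\lambda^3$. Then $A-R$ contains a switch of even length at most $12r$, which can be found deterministically in time $O(\lambda^5m)$.
\end{lemma}

The last lemma describes the effect of one block of the reservoir.

\begin{lemma}[Patching lemma]\label{lem:patch}
The following holds for all sufficiently large $s$. Let $\varrho\in S_s$ have an odd number of cycles, and at most $s^{1/4}$ of them. Let $\alpha$ be uniformly distributed on a conjugacy class of $S_s$ which consists of even permutations without fixed points. Then $\varrho\alpha$ is cyclic with probability at least $1/s$.
\end{lemma}

\subsection{Proof of the main theorem}
The algorithm consists of a preprocessing stage, which computes $A$ and $\pi$, and five steps, which use only $A$ and $\pi$. We analyse each step as we describe it.

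\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\sl Models:}
Conditioning $\Dio{k}^*$ on having no loops, an event of probability $(1-k/n)^{2n}$, gives $\Dio{k}$. Conditioning $D^*_{n,d}$ on the bijection creating no loops or parallel arcs gives $D_{n,d}$. It is a standard property of the configuration model that this event also has probability bounded away from zero (see~\cite{CFM}). So it suffices to treat an input $D$ distributed as in Lemma~\ref{lem:model}. Such a digraph has $O(n)$ arcs.

\smallskip
{\sl Preprocessing:}
Sort the vertices lexicographically by their in-neighbourhoods, breaking ties by label. Let $\kappa(i)$ be the $i$th vertex in this order and put $D_0:=\kappa^{-1}D$. The in-neighbourhoods of $1,\dots,n$ in $D_0$ are those of $D$ in sorted order, so all the digraphs $\sigma D$ give the same $D_0$. By Lemma~\ref{lem:model}, a.a.s.\ $D_0$ is an expander with a $1$-factor and at most $\log\log n$ pairs of twins. We condition on such a value of $D_0$.

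Compute a $1$-factor $f$ of $D_0$ by Lemma~\ref{lem:match}, and set
\[
A:=f^{-1}D_0\qquad\text{and}\qquad\pi:=\kappa f .
\]
Then $A$ is an expander with a loop at every vertex, and $D=\pi A$. Any product $\beta$ of disjoint switches of $A$ is a $1$-factor of $A$, so $\pi\beta$ is a $1$-factor of $D$. Our task is to choose $\beta$ so that $\pi\beta$ is cyclic.

Both $f$ and $A$ are determined by $D_0$. By the invariance in Lemma~\ref{lem:model}, the conditional distribution of $D$ is uniform on $\{\sigma D_0\colon\sigma\in S_n\}$. This set has $n!/g$ elements, where $g$ is the product of the factorials of the sizes of the twin classes. Since $c!\le2^{\binom c2}$, we have $g\le2^{\log\log n}\le\log n$. As $\pi$ determines $D$, it follows that $\pi$ is uniform on a subset of $S_n$ of density at least $1/\log n$. It is therefore enough to show that, \emph{if $A$ is fixed and $\pi$ is uniform on all of $S_n$, then the steps below fail with probability $O(\log^{-2}n)$}. We assume this distribution from now on.

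\smallskip
{\sl Step 1: extracting random bits.}
Let $R:=[2\lambda^2]$, $V:=[n]\setminus R$ and $\pi':=\pi_V$. Comparing $\pi(2i-1)$ with $\pi(2i)$ for $i\in[\lambda^2]$ gives $\lambda^2$ independent unbiased bits.

Condition on the values of $\pi$ on $R$. Then $\pi$ restricts to a uniform bijection $V\to[n]\setminus\pi(R)$. We get $\pi'$ by composing it with the fixed bijection $[n]\setminus\pi(R)\to V$ which sends $v$ to the first element of $v,\pi(v),\pi^2(v),\dots$ outside $R$. Hence $\pi'$ is a uniform permutation of $V$, independent of our bits.

With probability at least $1-|R|^2/n$ we have $\pi(R)\cap R=\emptyset$, and then $V$ meets every cycle of $\pi$. By Fact~\ref{fact:return} and a union bound, it now suffices to find a product $\beta$ of disjoint switches in $A-R$ such that $\pi'\beta$ is a cyclic permutation of $V$.

\smallskip
{\sl Step 2: choosing anchors.}
Let $t$ be the number of cycles of $\pi'$, and fail if $t>\lambda$. Since $\Exp t\le1+\log n$, this has probability $O(\log^{-2}n)$. List the cycles in order of length, breaking ties at random, and choose a uniformly random vertex $x_i$ on the $i$th cycle. We call $x_1,\dots,x_t$ the \emph{anchors}. This requires at most $2\lambda$ uniform choices from sets of size at most $n$. Each choice is simulated with $\lceil2\log_2n\rceil$ of our bits, up to an error of $1/n$ in total variation. At a cost of $2\lambda/n$ in the failure probability we may regard the choices as exactly uniform.

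Write the cycles one after the other, each starting at its anchor. This gives a bijection $\varphi\colon\{1,\dots,|V|\}\to V$, and we call $\varphi^{-1}(v)$ the \emph{position} of $v$. The permutation $\pi_0:=\varphi^{-1}\pi'\varphi$ of the positions, and the positions of the anchors, depend only on the cycle type of $\pi'$. We condition on this type. Every bijection $\varphi$ arises from exactly one permutation of this type and one outcome of the random choices. So $\varphi$ is uniformly distributed. In the analysis we reveal $\varphi$ one value at a time, by asking for the position of a given vertex or for the vertex at a given position. The unrevealed part always remains uniform.

\smallskip
{\sl Step 3: removing short cycles.}
Use Lemma~\ref{lem:parity} to find a switch $\beta_0$ of even length at most $12r$ in $A-R$, and let $F:=R\cup V(\beta_0)$. For $i=1,\dots,t$ do the following. If $x_i$ is not $F$-good, then fail. Otherwise use Lemma~\ref{lem:switch} to find a switch $\beta_i$ through $x_i$ in $A-F$, and add its vertices to $F$. Throughout this step
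\[
|F|\le2\lambda^2+12r+2r\lambda\le11\lambda^2 .
\]

Call the vertices of $\beta_0$, and the vertices of $\beta_i$ other than $x_i$ for $i\ge1$, \emph{free}. We first reveal the positions of the vertices of $\beta_0$. In round $i$ we reveal $x_i$, which together with $F$ determines $\beta_i$, and then the positions of the free vertices of $\beta_i$. Let $\ell:=\lfloor n/\lambda^5\rfloor$, and call two positions \emph{close} if $\pi_0^j$ maps one to the other for some $0\le j\le\ell$. A \emph{collision} occurs if the position of a free vertex is close to one of the $t$ anchor positions or to the position of an earlier free vertex. Each free vertex causes a collision with conditional probability $O(\lambda^2\ell/n)=O(\lambda^{-3})$. So the probability of any collision is $O(1/\lambda)$.

If there was no collision before round $i$, then the vertex at the $i$th anchor position is still unrevealed, so $x_i$ is uniform on $V\setminus F$. By Lemma~\ref{lem:switch} the round fails with probability $O(\lambda^3/n)$. Thus with probability $1-O(1/\lambda)$ all rounds succeed and there is no collision. We assume that this happens.

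Since $\beta_0$ is an odd permutation, we can choose
\[
\beta^*\in\{\beta_1\cdots\beta_t,\ \beta_0\beta_1\cdots\beta_t\}
\]
so that $\pi_1:=\pi'\beta^*$ has an odd number of cycles. We claim that
\begin{equation}\label{eq:long}
\text{$\pi_1$ has at most $11\lambda^2$ cycles, each of length greater than $\ell$.}
\end{equation}
Let $W$ be the set of vertices moved by $\beta^*$. It contains all anchors, so cutting the cycles of $\pi'$ after each vertex of $W$ partitions $V$ into paths, which we call \emph{segments}. As there was no collision, a segment has more than $\ell$ vertices if it ends at a free vertex or starts directly after one. Each cycle of $\pi_1$ is a union of segments, so it contains some $u\in W$. This bounds the number of cycles. The cycle through $u$ contains the segment ending at $u$ and the segment starting directly after $\beta^*(u)$. Now $u$ and $\beta^*(u)$ are distinct vertices of the same switch, so at least one of them is free. This proves~\eqref{eq:long}.

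The vertices revealed so far are exactly those of $F\setminus R$. In particular, the permutation
\[
\varrho:=\varphi^{-1}\pi_1\varphi=\pi_0\cdot\varphi^{-1}\beta^*\varphi
\]
of the positions is determined by the revealed information.

\smallskip
{\sl Step 4: building the reservoir.}
Let $s:=\lambda^9$ and $q:=\lambda^{10}$. Scan the vertices in the order $1,2,\dots$. Whenever the current vertex is $F$-good, find a switch through it in $A-F$ by Lemma~\ref{lem:switch}, add its vertices to $F$, and put the switch into the current \emph{block}. Close a block as soon as it covers at least $s+2r$ vertices, and stop when $q$ blocks are closed.

We always have $|F|\le11\lambda^2+q(s+4r)\le2\lambda^{19}$, and no vertex that we have passed is good for the current set $F$. By Lemma~\ref{lem:switch} the scan therefore completes all $q$ blocks after $O(\lambda^{20})$ vertices. If the product of the switches in a block is odd, then discard one switch of even length from that block. Let $\alpha_1,\dots,\alpha_q$ be the products of the resulting blocks. They are even permutations with disjoint supports, and each moves between $s$ and $2s$ vertices. This step depends only on $A$ and on the set $F$ left by Step~3, so it reveals nothing further about $\varphi$.

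\smallskip
{\sl Step 5: patching.}
For $j=1,\dots,q$ test whether $\pi_1\alpha_j$ is cyclic. If so, output $\pi\beta^*\alpha_j$ and stop.

To analyse the $j$th test, condition on everything revealed earlier, including the positions of the vertices moved by $\alpha_1,\dots,\alpha_{j-1}$. These determine the outcomes of the earlier tests. First reveal only the \emph{set} $U$ of positions of the vertices moved by $\alpha_j$. It is uniform among the sets of unrevealed positions of its size. At most $2\lambda^{19}\le\ell/2$ positions were revealed before, so by~\eqref{eq:long} the probability that $U$ misses some cycle of $\varrho$ is at most
\[
11\lambda^2\Big(1-\frac{\ell}{2n}\Big)^s\le11\lambda^2\exp(-\lambda^4/3)\le\frac12 .
\]
Suppose that $U$ meets every cycle. Then $\varrho_U$ has as many cycles as $\varrho$, and this number is odd and at most $11\lambda^2\le|U|^{1/4}$. Given $U$, the restriction of $\varphi$ to $U$ is a uniform bijection onto the support of $\alpha_j$. Hence $\alpha:=\varphi^{-1}\alpha_j\varphi$, viewed as a permutation of $U$, is uniform on a conjugacy class of even permutations without fixed points. By Lemma~\ref{lem:patch}, $\varrho_U\alpha$ is cyclic with probability at least $1/(2s)$. In that case $\varrho\alpha$ is cyclic by Fact~\ref{fact:return}, and so is its conjugate $\pi_1\alpha_j$.

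Each test thus succeeds with conditional probability at least $1/(4s)$, and all tests fail with probability at most $\exp(-q/(4s))=\exp(-\lambda/4)$. Since $\beta^*\alpha_j$ is a product of disjoint switches in $A-R$, a successful test achieves the goal set in Step~1.

\smallskip
The failure probabilities add up to $O(\log^{-2}n)$, as required. The running time is dominated by Step~4, which takes time $O(\lambda^{20}n)=O(n\log^{60}n)$.
\end{proof}

\section{Proofs of the model, matching and switch lemmas}\label{sec:exp}

For $\Dio{2}^*$ a direct union bound narrowly fails to give expansion. We gain the missing factor by observing that a small neighbourhood is contained in many slightly larger sets.

\begin{proof}[Proof of Lemma~\ref{lem:model}]
In both models the invariance under $D\mapsto\sigma D$ is immediate from the definition. Both distributions are also invariant under reversing all arcs, so for expansion we need only consider $N^+$. Fix $s$ with $\lambda\le s\le3n/4$, let $a:=\lfloor\gamma s\rfloor$, and call an $s$-set $S$ \emph{bad} if $|N^+(S)|\le s+a$. We shall show that a bad $s$-set exists with probability $e^{-\Omega(s)}$. Summing over $s$ then proves that $D$ is a.a.s.\ an expander. Note that $a\log n\le s/\log n$.

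\smallskip
{\sl The model $\Dio{k}^*$:}
If $v$ and $v'$ are twins, then the $k\ge2$ in-neighbours chosen by $v$ are all in-neighbours of $v'$. This has probability $O(n^{-2})$. So the expected number of pairs of twins is $O(1)$, and Markov's inequality gives the bound on twins.

The other two properties are preserved by adding arcs, so we may assume that $k=2$. Walkup~\cite{Wal} proved that if each vertex of $K_{n,n}$ independently selects a uniformly random pair of its edges, then the selected edges a.a.s.\ contain a perfect matching. This says precisely that $\Dio{2}^*$ a.a.s.\ has a $1$-factor.

We have $N^+(S)\subseteq T$ only if the vertices of $S$ choose their out-neighbours in $T$ and the vertices outside $T$ choose their in-neighbours outside $S$. So the expected number of such pairs $(S,T)$ with $|S|=s$ and $|T|=t$ is at most
\[
\mu(t):=\binom ns\binom nt\Big(\frac tn\Big)^{2s}\Big(1-\frac sn\Big)^{2(n-t)} .
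\]
The number $\mu(s)$ is the square of a binomial probability, so $\mu(s)\le1$. For $0\le c\le n-s$ it follows that
\[
\mu(s+c)\le\Big(\frac ns\Big)^c\Big(1+\frac cs\Big)^{2s}\Big(1-\frac sn\Big)^{-2c}
\le\Big(\frac{16e^2n}{s}\Big)^c\le\Big(\frac{120n}{s}\Big)^c .
\]
Let $b:=\lfloor s/2000\rfloor$. If $S$ is bad, then $N^+(S)$ lies in at least $\binom{n-s-a}{b}\ge(n/(5b))^b$ sets of size $s+a+b$. By Markov's inequality, a bad $s$-set exists with probability at most
\[
\mu(s+a+b)\Big(\frac{5b}{n}\Big)^b\le(120n)^a\Big(\frac{600b}{s}\Big)^b\le(120n)^ae^{-b}=e^{-\Omega(s)} .
\]

\smallskip
{\sl The model $D^*_{n,d}$:}
A $1$-factor exists because every regular bipartite multigraph has a perfect matching. If $v$ and $v'$ are twins, then all $d$ in-points of $v'$ are paired with out-points of the at most $d$ in-neighbours of $v$. This has probability $O(n^{-d})$, so a.a.s.\ there are no twins.

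For $|S|=s$ and $|T|=s+a$ we have $\Prob(N^+(S)\subseteq T)=\binom{ds+da}{ds}/\binom{dn}{ds}$. We use the bounds
\[
\binom{n}{s+a}\le\binom ns n^a,\qquad\binom{ds+da}{ds}\le(dn)^{da},\qquad\binom{dn}{ds}\ge\binom ns^d .
\]
Since $d\ge3$ and $\binom ns\ge(n/s)^s\ge(4/3)^s$, a bad $s$-set exists with probability at most
\[
\binom ns^{2-d}(dn)^{(d+1)a}\le(3/4)^s(dn)^{(d+1)a}=e^{-\Omega(s)} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
The $1$-factors are the perfect matchings of the bipartite graph which joins the left copy of $u$ to the right copy of $v$ for each arc $(u,v)$. We run the algorithm of Hopcroft and Karp~\cite{HK} on this graph. Each of its phases takes time $O(m)$, enlarges the current matching, and increases the length of a shortest augmenting path. It thus suffices to show that a matching which misses at least $\lambda$ vertices on each side has an augmenting path of length at most $8\lambda+1$. Then fewer than $\lambda$ edges are missing after $O(\lambda)$ phases, and at most $\lambda$ further phases follow.

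Suppose that there is no such path. Direct the matching edges from right to left and all other edges from left to right. Let $S_j$ be the set of left vertices which can be reached from an unmatched left vertex in at most $2j$ steps, so $|S_0|\ge\lambda$. Every neighbour of $S_j$ can be reached in at most $2j+1$ steps. For $j\le2\lambda$ it is therefore matched, and its partner lies in $S_{j+1}$. Hence $|S_{j+1}|\ge(1+\gamma)|S_j|$ unless $|S_j|>3n/4$. As $(1+\gamma)^{2\lambda}\ge n$, we get $|S_{2\lambda}|>3n/4$, and so $S_{2\lambda}$ has more than $n/2$ neighbours. Symmetrically, more than $3n/4$ right vertices can reach an unmatched right vertex in at most $4\lambda$ steps. One of them is a neighbour of $S_{2\lambda}$. This gives an augmenting path of length at most $8\lambda+1$, a contradiction.
\end{proof}

For the switch lemma we use the standard device of removing a largest set which expands poorly.

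\begin{proof}[Proof of Lemma~\ref{lem:switch}]
For $S\subseteq[n]\setminus F$ let $\partial S:=N^+(S)\setminus(S\cup F)$. Let $S$ be a largest subset of $[n]\setminus F$, possibly empty, with $|S|\le3n/4$ and $|\partial S|\le\gamma|S|/2$. If $|S|\ge\lambda$, then $|\partial S|\ge\gamma|S|-|F|$ by expansion. In any case, therefore,
\[
|S|\le\lambda+2|F|/\gamma\le n/12 .
\]
Let $T$ be a non-empty set of at most $2n/3$ vertices outside $F\cup S$. By the choice of $S$ we have $|\partial(S\cup T)|>\gamma(|S|+|T|)/2$. Since $\partial(S\cup T)\subseteq\partial S\cup(\partial T\setminus S)$, this gives $|\partial T\setminus S|>\gamma|T|/2$. So in $A-(F\cup S)$ the out-ball around any vertex grows by a factor of at least $1+\gamma/2$ per step until it has more than $2n/3$ vertices. This takes at most $r$ steps, because $(1+\gamma/2)^r\ge e^{\gamma\lambda}\ge n$. The same argument applies to in-balls. Hence at most
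\[
|F|+2(\lambda+2|F|/\gamma)\le\lambda(|F|+2)
\]
vertices are not $F$-good.

Two breadth-first searches decide whether $x$ is $F$-good. If it is, then its out-ball and in-ball of radius $r$ share a vertex other than $x$. So $x$ lies on a closed walk in $A-F$ which uses no loops and has length between $2$ and $2r$. A shortest such walk is a switch, and breadth-first search finds one.
\end{proof}

\section{Proof of the parity lemma}\label{sec:parity}

We shall join three vertices by six paths, one for each ordered pair, in such a way that they form five cycles whose lengths cannot all be odd. This is the mechanism behind the odd double cycles of Seymour and Thomassen~\cite{ST}. The work lies in keeping the paths which enter a vertex apart from those which leave it.

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
An \emph{in-fan} with \emph{root} $y$ is a family of at least $2n/3$ walks of length at most $2r$ which end at $y$ and have distinct first vertices, called its \emph{tips}. An \emph{out-fan} is defined in the same way with directions reversed. A vertex is \emph{heavy} for a fan if it lies on more than $n/\lambda^2$ of its walks. The root is heavy, and a fan has at most $(2r+1)\lambda^2\le9\lambda^3$ heavy vertices.

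\begin{claim}\label{cl:fans}
If $|F|\le40\lambda^3$, then in time $O(\lambda^5m)$ we can find an in-fan and an out-fan in $A-F$ with a common root $y$, such that no vertex other than $y$ is heavy for both.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:fans}]
By Lemma~\ref{lem:switch} we find an $F$-good vertex $x$ after $O(\lambda^4)$ tests. Let $T^-$ and $T^+$ be breadth-first in- and out-trees of $x$ in $A-F$, truncated at depth $r$. The paths to $x$ in $T^-$ form an in-fan. Let $H_0$ be its set of heavy vertices. Obtain $H$ from $H_0$ by adding all ancestors in $T^+$ of the vertices in $H_0\cap V(T^+)$. Then $x\in H$ and $|H|=O(\lambda^4)$.

By Lemma~\ref{lem:switch} again, $O(\lambda^5)$ tests yield an $(F\cup H)$-good vertex $z$ of $T^+$. Let $y$ be the last vertex of $H$ on the path from $x$ to $z$ in $T^+$. By the definition of $H$, the part $Q$ of this path from $x$ to $y$ lies inside $H$. The part $Q'$ from $y$ to $z$ meets $H$ only in $y$.

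For the in-fan, take the paths to $x$ in $T^-$, each followed by $Q$. All its heavy vertices lie in $H$. For the out-fan, take $Q'$ followed by each of the paths from $z$ in a breadth-first out-tree in $A-(F\cup H)$, truncated at depth $r$. These walks meet $H$ only in $y$.
\end{proof}

Apply the claim three times, each time letting $F$ consist of $R$ and the heavy vertices of all earlier fans. We obtain distinct roots $y_1,y_2,y_3$ and six fans in $A-R$. A vertex is heavy for two of these fans only if it is the root of both.

For distinct $i,j\in[3]$, the out-fan at $y_i$ and the in-fan at $y_j$ have at least $n/3$ common tips. Choose one of them, $w_{ij}$, uniformly at random, independently for the six ordered pairs. The two walks with this tip are the \emph{halves} of a walk $W_{ij}$ from $y_i$ to $y_j$.

Consider indices $h\ne i\ne j$, where $h=j$ is allowed, together with a half of $W_{hi}$ and a half of $W_{ij}$. These halves are independent and come from different fans. A \emph{conflict} between them is a vertex which lies on both halves and is not the root of both fans. Let $p(v)$ and $p'(v)$ be the probabilities that $v$ lies on the first and on the second half. Unless $v$ is the root of both fans, one of these probabilities is at most $3/\lambda^2$. So the expected number of conflicts between the two halves is at most
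\[
\frac3{\lambda^2}\sum_v\big(p(v)+p'(v)\big)\le\frac{6(2r+1)}{\lambda^2} .
\]
There are $48$ choices of the indices and the halves, so the expected total number of conflicts is less than $1$.

Now fix the six tips one at a time, each time minimising the conditional expectation of this total. As a function of the current tip, the conditional expectation is a constant plus sums of vertex weights along its two halves. The weights are sums of the probabilities above, with indicators in place of probabilities for halves already fixed. All of this can be computed in time $O(\lambda n)$. We end with tips for which there is no conflict.

Let $P_{ij}$ be a path from $y_i$ to $y_j$ formed by arcs of $W_{ij}$. It has length at most $4r$. As there are no conflicts, $P_{hi}$ and $P_{ij}$ share only $y_i$ if $h\ne j$, and only $y_i$ and $y_j$ if $h=j$. Hence
\[
P_{12}P_{21},\quad P_{23}P_{32},\quad P_{31}P_{13},\quad P_{12}P_{23}P_{31},\quad P_{13}P_{32}P_{21}
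\]
are switches of length at most $12r$. Each of the six paths occurs in exactly two of them, so the five lengths have an even sum. At least one of the lengths is therefore even.
\end{proof}

\section{Proof of the patching lemma}\label{sec:patch}

We use the classical expansion of the indicator function of the cyclic permutations in hook characters; see Stanley~\cite{Sta} for other applications.

\begin{proof}[Proof of Lemma~\ref{lem:patch}]
For $0\le j\le s-1$ let $\chi_j$ be the character of the $j$th exterior power of the standard $(s-1)$-dimensional representation of $S_s$. It is irreducible~\cite[Proposition~3.12]{FH}, it has degree $\binom{s-1}j$, and $\chi_{s-1-j}=\sgn\cdot\chi_j$. If $g\in S_s$ has cycle lengths $c_1,\dots,c_t$, then computing $\det(I-zg)$ in the standard representation gives
\begin{equation}\label{eq:hook}
\sum_{j=0}^{s-1}\chi_j(g)(-z)^j=\frac1{1-z}\prod_{i=1}^t(1-z^{c_i}) .
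\end{equation}
At $z=1$ this polynomial equals $s$ if $g$ is cyclic and $0$ otherwise. By Schur's lemma, the average of an irreducible representation over a conjugacy class is a scalar matrix. Thus $\Exp\chi_j(\varrho\alpha)=\chi_j(\varrho)\chi_j(\alpha)/\binom{s-1}j$, and
\[
s\cdot\Prob(\varrho\alpha\text{ is cyclic})=\sum_{j=0}^{s-1}a_j,
\qquad\text{where}\quad a_j:=(-1)^j\frac{\chi_j(\varrho)\chi_j(\alpha)}{\binom{s-1}j} .
\]
Our assumptions give $\sgn(\varrho)=(-1)^{s-1}$ and $\sgn(\alpha)=1$, so $a_{s-1-j}=a_j$. In particular $a_0=a_{s-1}=1$. It remains to show that the sum of $|a_j|$ over $1\le j\le(s-1)/2$ tends to zero as $s\to\infty$, uniformly in $\varrho$ and the class of $\alpha$.

Fix $j$ in this range. By~\eqref{eq:hook}, $|\chi_j(g)|$ is at most the number of sets of cycles of $g$ with total length at most $j$. The permutation $\alpha$ has at most $h:=\lfloor s/2\rfloor$ cycles, and such a set contains at most $i:=\lfloor j/2\rfloor\le h/2$ of them. So $|\chi_j(\alpha)|\le(i+1)\binom hi\le j\binom hi$. Since
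\[
\binom hi^2\le\binom{2h}{2i}\le\binom sj\le2\binom{s-1}j ,
\]
we obtain
\begin{equation}\label{eq:aj}
|a_j|\le2j\,|\chi_j(\varrho)|\binom{s-1}j^{-1/2} .
\end{equation}

Let $T:=\lfloor s^{1/4}\rfloor$ and $\xi:=(T+1)\sqrt{T/(s-1)}=O(s^{-1/8})$. Recall that $\varrho$ has at most $T$ cycles. If $j\le T$, then $|\chi_j(\varrho)|\le(T+1)^j$ and $\binom{s-1}j\ge((s-1)/T)^j$, so~\eqref{eq:aj} gives $|a_j|\le2j\xi^j$. If $j>T$, then $|\chi_j(\varrho)|\le2^T\le(T+1)^T$ and $\binom{s-1}j\ge\binom{s-1}T\ge((s-1)/T)^T$, so $|a_j|\le s\xi^T$. The sum in question is therefore at most
\[
\sum_{j\ge1}2j\xi^j+s^2\xi^T=o(1) .
\]
Hence $\varrho\alpha$ is cyclic with probability $(2+o(1))/s$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\paragraph{\bf Other models.}
Apart from the number of arcs, the proof of Theorem~\ref{thm:main} uses only the properties listed in Lemma~\ref{lem:model}. So the algorithm a.a.s.\ finds a Hamilton cycle in time $O(m\log^{60}n)$ in any random digraph with at most $m$ arcs which has these properties. The bound on twins is needed only to keep the preprocessing deterministic. If ties in the sorting are broken at random, then $\pi$ is exactly uniform and this bound can be dropped.

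\smallskip
\paragraph{\bf Linear time.}
Karp, Rinnooy Kan and Vohra~\cite{KRV} showed that a perfect matching in the random $2$-out bipartite graph, and hence a $1$-factor of $\Dio{2}^*$, can be found in linear expected time. Our Hamilton cycle differs from the initial $1$-factor in only polylogarithmically many arcs, but we spend a full breadth-first search on each switch. It is natural to ask whether this cost can be avoided.

\begin{question}
Is there an algorithm which a.a.s.\ finds a Hamilton cycle in $\Dio{2}$ in time $O(n)$?
\end{question}

\end{document}
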